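# Cotilting complexes over commutative noetherian rings, and a question of Hrbek, Nakamura and Šťovíček

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the cotilting complexes over an arbitrary commutative noetherian ring $R$. This determines all Grothendieck categories whose bounded derived category is equivalent to that of $\operatorname{Mod}R$. For excellent rings the answer is a single numerical inequality. We then settle the question of Hrbek, Nakamura and Šťovíček whether the tilting property of a codimension function characterises quotients of Cohen–Macaulay rings. One implication holds in every Krull dimension, and the other fails for a three-dimensional local UFD. Finally, we give a silting complex over $\mathbb C[x,y_1,y_2,y_3]$ that is tilting if and only if the continuum hypothesis fails.

## 1. Introduction

Throughout, $R$ is a commutative noetherian ring, and CM means Cohen–Macaulay. A *perversity* is an order-preserving function $f\colon\operatorname{Spec}R\to\mathbb Z$. Put $Z_n=\{\mathfrak p: f(\mathfrak p)\ge n\}$. By [AJS], the classes

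$$\mathcal U_f=\{X:\operatorname{Supp}H^n(X)\subseteq Z_n\ \ \forall n\},\qquad \mathcal V_f=\{X:\mathbf R\Gamma_{Z_n}X\in D^{>n}\ \ \forall n\}$$

form a t-structure on $D(R)$. Its heart $\mathcal H_f=\mathcal U_f\cap\mathcal V_f[1]$ is a Grothendieck category, and the t-structure comes from a cosilting object $C_f$. Up to equivalence, the cosilting complexes over $R$ are exactly the $C_f$ with $f$ bounded ([AJS], [HN], [AH]; see [HHZ, Thm. 3.1]).

The problem is to decide which $C_f$ are *cotilting*, that is, which perversities induce a derived equivalence.

### Previous results

The cotilting *modules* were classified in [APST]. For complexes, $C_f$ was known to be cotilting in the following cases.

* The complex has two terms, or $f$ is bounded and the t-structure restricts to $D^b(\operatorname{mod}R)$ (Pavon–Vitória [PaV]). Pavon [Pa] gave a new proof of the two-term case.
* The intermediate cohomology of the complex vanishes (Hrbek–Hu–Zhu [HHZ], 2026).
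* $f$ is a codimension function, and $R$ has a dualizing complex or is a quotient of a CM ring of finite dimension (Hrbek–Nakamura–Šťovíček [HNS, Thm. 1.2]).

A *codimension function* is a function $d$ with $d(\mathfrak p)-d(\mathfrak q)=\operatorname{ht}(\mathfrak p/\mathfrak q)$ for all $\mathfrak q\subseteq\mathfrak p$. By [HNS, Thm. 1.1 and §5],

$$T_d=\bigoplus_{\mathfrak p}\mathbf R\Gamma_{\mathfrak p}R_{\mathfrak p}[d(\mathfrak p)]$$

is a silting object, and its dual with respect to an injective cogenerator is $C_d$, up to equivalence.

**Question** [HNS, Question 7.8]. *Is $R$ a quotient of a CM ring if and only if $T_d$ is tilting (respectively, $C_d$ is cotilting)?*

In [HNS], "only if" is proved in finite dimension. The converse is proved for local rings of dimension at most two, and for local rings for which $\operatorname{End}(T_d)$ is $R$-flat. The authors also ask whether this flatness is automatic when $T_d$ is tilting. See also [HM].

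### New results

**Theorem A.** *Let $R$ be any commutative noetherian ring and $f$ a bounded perversity. Then $C_f$ is cotilting if and only if*

$$V\big(\operatorname{ann}_R H^i_{Z_n}(R)\big)\subseteq Z_{n-i}\qquad\text{for all } n\in\mathbb Z,\ i\ge0. \tag{A}$$

By [HM, Thm. 2.3], it follows that the Grothendieck categories $\mathcal G$ with $D^b(\mathcal G)\simeq D^b(\operatorname{Mod}R)$ are, up to equivalence, exactly the $\mathcal H_f$ with $f$ bounded and satisfying (A).

A ring is *CM-excellent* if it is universally catenary, all formal fibres of its localisations at primes are CM, and each finitely generated algebra over it has open CM locus. Excellent rings and quotients of CM rings are examples.

**Theorem B.** *Let $R$ be CM-excellent and $f$ a bounded perversity. Then $C_f$ is cotilting if and only if*

$$f(\mathfrak p)-f(\mathfrak q)\le\operatorname{ht}(\mathfrak p/\mathfrak q)+\operatorname{depth}R_{\mathfrak q}\qquad\text{for all }\mathfrak q\subseteq\mathfrak p .$$

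The next theorem settles both directions of the Question and gives a corrected characterisation.

**Theorem C.**

1. *If $R$ is a quotient of a CM ring, of any Krull dimension, then $T_d$ is tilting and $C_d$ is cotilting for every codimension function $d$.*
2. *There is a three-dimensional local UFD $R$, with codimension function $d=\operatorname{ht}$, such that $T_d$ is tilting and $C_d$ is cotilting, but $R$ is not a quotient of a CM ring. Moreover, $\operatorname{End}(T_d)$ is not $R$-flat.*
3. *Let $R$ have finite dimension and a codimension function $d$. Then $R$ is a quotient of a CM ring if and only if, for every prime $\mathfrak q$, the cosilting object over $R/\mathfrak q$ attached to $d|_{V(\mathfrak q)}$ is cotilting.*

Hrbek [Hr] showed that the dual of a tilting complex need not be cotilting. We do not classify the tilting complexes. The last theorem shows that any such classification must involve cardinalities, even for polynomial rings.

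**Theorem D.** *Let $k$ be an infinite field, $e\ge1$, and $R=k[x,y_1,\dots,y_e]$. Then*

$$T=\bigoplus_{x\notin\mathfrak p}E(R/\mathfrak p)\ \oplus\ (R[x^{-1}]/R)[e]$$

*is a silting complex, and it is tilting if and only if $|k|\ge\aleph_{e-1}$. For $k=\mathbb C$ and $e=3$, it is therefore tilting if and only if the continuum hypothesis fails.*

### Method

Pavon [Pa, §2.1] applies the Chen–Han–Zhou criterion [CHZ] as follows. A torsion pair $(\mathcal T,\mathcal F)$ induces a derived equivalence if enough objects decompose in the reversed order $\mathcal F*\mathcal T$. For a hereditary torsion pair over $R$ the injective modules do so, because their torsion sequences split.

We extend this idea to a whole filtration $(Z_n)$. We construct reversed decompositions one level at a time, splitting the injectives at each level. Condition (A) is exactly what keeps the resulting quotients in $\mathcal U_f$.

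## 2. Conventions and quoted results

We write $\mathcal X*\mathcal Y$ for the class of objects $M$ lying in a triangle $X\to M\to Y\to X[1]$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. This operation is associative. Stupid truncations are denoted by $\sigma$. Fix an injective cogenerator $E$ and put $X^+=\mathbf R\operatorname{Hom}_R(X,E)$.

The object $C_f$ is normalised so that

$$\mathcal U_f=\{X:\operatorname{Hom}(X,C_f[j])=0\ \forall j<0\},\qquad \mathcal V_f=\{X:\operatorname{Hom}(X,C_f[j])=0\ \forall j\ge0\}.$$

It is *cotilting* if all its powers $C_f^I$ lie in $\mathcal U_f$. For bounded $f$, this holds if and only if the realisation functor $D^b(\mathcal H_f)\to D^b(\operatorname{Mod}R)$ is an equivalence [PsV, Cor. 5.2].

A silting object $T$ is *tilting* if $\operatorname{Hom}(T,T^{(I)}[j])=0$ for all sets $I$ and all $j<0$. A bounded complex of projectives $T$ is silting if and only if these groups vanish for $j>0$ and $R\in\operatorname{thick}(\operatorname{Add}T)$; see [HNS, §2.1].

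For a specialisation-closed set $Z$ we have $\mathbf R\Gamma_ZX\cong\mathbf R\Gamma_ZR\otimes^{\mathbf L}X$, and $\mathbf R\Gamma_Z$ preserves $D^{>n}$. If $Y\subseteq Z$ is specialisation-closed, then $\mathbf R\Gamma_Y\mathbf R\Gamma_Z\cong\mathbf R\Gamma_Y$.

We use three theorems from commutative algebra. The first is Kawasaki's uniform version of Faltings' annihilator theorem.

**Theorem 2.1** [K1, Thms. 1.1 and 3.1]. *Let $R$ be CM-excellent. There is a finite list of primes $P_1,\dots,P_r$, with repetitions allowed, such that the following are equivalent for all specialisation-closed sets $Y,Z$ and all integers $t$.*

* *(a) $\operatorname{ht}(\mathfrak p/\mathfrak q)+\operatorname{depth}R_{\mathfrak q}\ge t$ whenever $\mathfrak q\subseteq\mathfrak p$, $\mathfrak q\notin Y$ and $\mathfrak p\in Z$.*
* *(b) Some ideal $\mathfrak b$ with $V(\mathfrak b)\subseteq Y$ kills $H^i_Z(R)$ for all $i<t$.*
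* *(c) The ideal $\mathfrak b_Y=\prod_{P_j\in Y}P_j$ kills $H^i_Z(R)$ for all $i<t$.*

**Theorem 2.2** [K2]. *$R$ is a quotient of a CM ring if and only if it is CM-excellent and has a codimension function.*

**Theorem 2.3** [He]. *A complete noetherian local ring of depth at least two, in which no nonzero integer is a zero divisor, is the completion of a noetherian local UFD.*

We also need an elementary observation.

**Lemma 2.4.** *Let $M$ be a module and $Z$ a specialisation-closed set. Then $\operatorname{Supp}\operatorname{Hom}_R(M,E^I)\subseteq Z$ for all sets $I$ if and only if $V(\operatorname{ann}M)\subseteq Z$.*

*Proof.* The ideal $\operatorname{ann}M$ kills $\operatorname{Hom}_R(M,E^I)$. Conversely, an embedding $M\to E^I$ generates a submodule of $\operatorname{Hom}_R(M,E^I)$ isomorphic to $R/\operatorname{ann}M$. ∎

## 3. The classification

In this section $f$ is bounded, say $a\le f\le b$.

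The first lemma is a form of the Chen–Han–Zhou criterion for t-structures. For an HRS-tilt, the cohomology sequence of a triangle as in (ii) is the five-term sequence in their criterion.

**Lemma 3.1.** *The following are equivalent.*

* *(i) $C_f$ is cotilting.*
* *(ii) $D(R)=\mathcal V_f*\mathcal U_f$.*
* *(iii) Every $W$ with $\operatorname{Hom}(\mathcal V_f,W)=0$ lies in $\mathcal U_f$.*

*Proof.* (i)⇒(ii). Every object of $D^b(\operatorname{Mod}R)$ is the realisation of a bounded complex $M$ over $\mathcal H_f$. The triangle $\sigma^{>0}M\to M\to\sigma^{\le0}M$ shows that it lies in $\mathcal V_f*\mathcal U_f$. Stupid truncation of complexes of modules gives

$$D(R)=D^{>b}*D^b(\operatorname{Mod}R)*D^{\le a}.$$

Now use that $D^{>b}\subseteq\mathcal V_f$, that $D^{\le a}\subseteq\mathcal U_f$, and that $\mathcal V_f$ and $\mathcal U_f$ are closed under extensions.

(ii)⇒(iii). In a triangle $X\to W\to U$ with $X\in\mathcal V_f$ and $U\in\mathcal U_f$, the first map is zero. Hence $W$ is a summand of $U$.

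(iii)⇒(i). Take $W=C_f^I$. ∎

The splitting of injectives enters through the next lemma.

**Lemma 3.2.** *Let $Z$ be specialisation-closed and suppose $\mathbf R\Gamma_ZX\in D^{>n}$. Then there is a morphism $X\to J$ with fibre in $D^{>n}$, where $J$ is a K-injective complex of injective modules, $J^j=0$ for $j>n$, and $\Gamma_ZJ=0$.*

*Proof.* Form the triangle $\mathbf R\Gamma_ZX\to X\to L$, and represent $L$ by a K-injective complex $I$ of injectives. Since $\mathbf R\Gamma_ZL=0$, the complex $\Gamma_ZI$ is acyclic. Its inclusion into $I$ is therefore null-homotopic. Any homotopy takes values in $\Gamma_ZI$, so $\Gamma_ZI$ is contractible.

The $Z$-torsion submodule of an injective module is a direct summand. Thus

$$0\to\Gamma_ZI\to I\to Q\to0$$

splits in each degree. So $Q$ is a complex of injectives, it is homotopy equivalent to $I$, and $\Gamma_ZQ=0$.

Put $J=\sigma^{\le n}Q$. It is K-injective because $Q$ and $\sigma^{>n}Q$ are. The fibre of $X\to Q\to J$ is an extension of the objects $\mathbf R\Gamma_ZX$ and $\sigma^{>n}Q$, both of which lie in $D^{>n}$. ∎

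### Proof of Theorem A

**Necessity.** Suppose $C_f$ is cotilting. For an integer $n$ and a set $I$, put

$$W=\mathbf R\operatorname{Hom}_R(\mathbf R\Gamma_{Z_n}R,E^I)[-n].$$

For $X\in\mathcal V_f$, adjunction gives $\operatorname{Hom}(X,W)=\operatorname{Hom}_R(H^n_{Z_n}(X),E^I)=0$. By Lemma 3.1, $W\in\mathcal U_f$. Hence

$$H^{n-i}(W)=\operatorname{Hom}_R(H^i_{Z_n}(R),E^I)$$

is supported in $Z_{n-i}$. Lemma 2.4 gives (A).

**Sufficiency.** Assume (A), and define

$$\mathcal V_{(n)}=\{X:\mathbf R\Gamma_{Z_m}X\in D^{>m}\text{ for all }m\ge n\}.$$

Then $\mathcal V_{(b+1)}=D(R)$ and $\mathcal V_{(a)}=\mathcal V_f$. We claim that

$$\mathcal V_{(n+1)}\subseteq\mathcal V_{(n)}*\mathcal U_f\qquad\text{for every }n. \tag{1}$$

Applying (1) for $n=b,\dots,a$ gives $D(R)=\mathcal V_f*\mathcal U_f$, and Lemma 3.1 then finishes the proof.

Let $X\in\mathcal V_{(n+1)}$. Apply Lemma 3.2 with $Z=Z_{n+1}$ to obtain $X\to J$ with fibre $F\in D^{>n}$. Put

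$$G=\mathbf R\Gamma_{Z_n}R,\qquad W=\mathbf R\operatorname{Hom}_R(G,J).$$

The map $G\to R$ induces $J\to W$. Complete the composite $X\to J\to W$ to a triangle $X'\to X\to W$.

*Step 1: $X'\in\mathcal V_{(n)}$.* Let $L$ be the cone of $G\to R$. The fibre of $J\to W$ is $N=\mathbf R\operatorname{Hom}_R(L,J)$. Since $G\otimes^{\mathbf L}L=0$, adjunction gives $\operatorname{Hom}(G\otimes^{\mathbf L}N,N)=0$. The natural map $\mathbf R\Gamma_{Z_n}N\to N$ is thus zero. It becomes invertible after applying $\mathbf R\Gamma_{Z_n}$, so $\mathbf R\Gamma_{Z_n}N=0$. Consequently

$$\mathbf R\Gamma_{Z_m}X'\cong\mathbf R\Gamma_{Z_m}F\qquad\text{for all }m\ge n.$$

For $m=n$ this lies in $D^{>n}$, because $F$ does. For $m>n$ we have $\mathbf R\Gamma_{Z_m}J=\Gamma_{Z_m}J=0$, so it is isomorphic to $\mathbf R\Gamma_{Z_m}X\in D^{>m}$.

*Step 2: $W\in\mathcal U_f$.* Represent $G$ by a complex in nonnegative degrees. As $J$ is K-injective, $W=\operatorname{Hom}^\bullet(G,J)$.

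Fix $k$. The complex $\operatorname{Hom}^\bullet(G,\sigma^{<k}J)$ is concentrated in degrees less than $k$. So $H^k(W)$ is a quotient of $H^k\operatorname{Hom}^\bullet(G,\sigma^{\ge k}J)$. The latter module has a finite filtration whose factors are subquotients of

$$\operatorname{Hom}_R\big(H^{j-k}_{Z_n}(R),J^j\big),\qquad k\le j\le n.$$

By (A), each of these is supported in $Z_{n-j+k}\subseteq Z_k$. Hence $\operatorname{Supp}H^k(W)\subseteq Z_k$. This proves (1). ∎

### Proof of Theorem B

Condition (A) holds if and only if Theorem 2.1(b) holds for all triples

$$(Y,Z,t)=(Z_m,Z_n,n-m+1).$$

Indeed, given (A), take for $\mathfrak b$ the product of the annihilators of the $H^i_{Z_n}(R)$ with $0\le i\le n-m$. For the converse, take $m=n-i$.

By Theorem 2.1, condition (A) therefore says that

$$\operatorname{ht}(\mathfrak p/\mathfrak q)+\operatorname{depth}R_{\mathfrak q}\ge n-m+1$$

whenever $\mathfrak q\subseteq\mathfrak p$, $f(\mathfrak q)<m$ and $f(\mathfrak p)\ge n$. For a fixed pair of primes, the strongest instance is $n=f(\mathfrak p)$, $m=f(\mathfrak q)+1$. This is the stated inequality. ∎

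**Example 3.3.** Let $(R,\mathfrak m)$ be local and $n\ge1$. Put $f(\mathfrak m)=n$ and $f=0$ elsewhere. By Theorem A, $C_f$ is cotilting if and only if $H^i_{\mathfrak m}(R)$ has finite length for all $i<n$. For $n=\dim R$, this characterises generalised CM rings by a derived equivalence.

**Example 3.4.** Over a CM domain, every cotilting complex is a shift of a module. To see this, shift so that $f(0)=0$. Theorem B gives $0\le f\le\operatorname{ht}$, so $H^i_{Z_n}(R)=0$ for $i<n$. Thus $R\in\mathcal H_f$, and $H^j(C_f)=\operatorname{Hom}(R,C_f[j])$ vanishes for $j\ne0$.

## 4. Codimension functions

Let $d$ be a codimension function, possibly unbounded, and let $Z_k=\{d\ge k\}$. Write $T=T_d$, take $C_d=T^+$, and let $\mathfrak a_k$ be the annihilator of

$$H^{-k}(T)=\bigoplus_{\mathfrak p}H^{d(\mathfrak p)-k}_{\mathfrak p}(R_{\mathfrak p}).$$

The function $d$ has a minimum, since $R$ has finitely many minimal primes. Also $d(\mathfrak p)-\operatorname{ht}\mathfrak p\ge\min d$ for all $\mathfrak p$. By Grothendieck's vanishing theorem, the cohomology of $T$ is bounded above.

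**Lemma 4.1.** *$C_d$ is cotilting if and only if $V(\mathfrak a_k)\subseteq Z_k$ for all $k$. If this holds and $\mathfrak a_k=R$ for $k\gg0$, then $T$ is tilting.*

*Proof.* We have $H^k(C_d^I)=\operatorname{Hom}_R(H^{-k}(T),E^I)$, so the first claim is Lemma 2.4.

The second claim adapts the passage from cotilting to tilting in [Hr]. Let $\mathcal S$ be the class of complexes $X$ with $\mathfrak a_kH^{-k}(X)=0$ for all $k$. It contains every $T^{(I)}$, and $\mathcal S\subseteq D^{\ge c}$ for some $c$. If $X\in\mathcal S$, then $X^+\in\mathcal U_d$, and so

$$\operatorname{Hom}(T,X^{++}[j])\cong\operatorname{Hom}(X^+,T^+[j])=0\qquad(j<0).$$

The natural map $X\to X^{++}$ is injective on cohomology, so its cone $X_1$ again lies in $\mathcal S$. For $j<0$, the map $\operatorname{Hom}(T,X_1[j-1])\to\operatorname{Hom}(T,X[j])$ is onto.

By iteration, $\operatorname{Hom}(T,X[j])$ is a quotient of $\operatorname{Hom}(T,X_r[j-r])$ for some $X_r\in\mathcal S$, for every $r$. This group vanishes for large $r$, because $T$ is bounded above and $X_r[j-r]\in D^{\ge c+r-j}$. Taking $X=T^{(I)}$ proves the claim. ∎

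### Proof of Theorem C(1)

By Theorem 2.2, $R$ is CM-excellent. Fix $k$ and a prime $\mathfrak p$. Apply Theorem 2.1 with

$$Y=Z_k,\qquad Z=V(\mathfrak p),\qquad t=d(\mathfrak p)-k+1.$$

Condition (a) holds: if $\mathfrak q\notin Z_k$ and $\mathfrak p'\supseteq\mathfrak p+\mathfrak q$, then $\operatorname{ht}(\mathfrak p'/\mathfrak q)=d(\mathfrak p')-d(\mathfrak q)\ge t$. So $\mathfrak b_{Z_k}$ kills $H^{d(\mathfrak p)-k}_{\mathfrak p}(R)$, and hence its localisation at $\mathfrak p$.

The ideal $\mathfrak b_{Z_k}$ does not depend on $\mathfrak p$. Therefore $\mathfrak b_{Z_k}\subseteq\mathfrak a_k$, and $V(\mathfrak a_k)\subseteq Z_k$. For large $k$, none of $P_1,\dots,P_r$ lies in $Z_k$, so $\mathfrak a_k=R$. Lemma 4.1 applies. ∎

### Proof of Theorem C(2)

We work in mixed characteristic. This lets us choose an integer as annihilator, and an integer automatically descends from the completion.

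*The completion.* Let $\mathbb Z_2$ be the ring of $2$-adic integers. Put $\Lambda=\mathbb Z_2[[y]]$, $S=\Lambda[[x]]$, and

$$B=\Big\{\sum_{i\ge0}a_ix^i\in S:\ a_1\in2\Lambda\Big\}.$$

This is a subring of $S$ containing $\Lambda[[x^2]]$, over which $S$ is finite. So $B$ is a complete noetherian local domain of dimension three, and $S$ is a maximal CM $B$-module.

Let $\mathfrak n$ be the maximal ideal of $B$ and put $Q=B\cap(2,x)S$. Then $B/Q=\mathbb F_2[[y]]$, so $Q$ has height two. Taking the coefficient of $x$ modulo $2$ gives an exact sequence of $B$-modules

$$0\to B\to S\to B/Q\to0. \tag{2}$$

It follows that $\operatorname{depth}B=2$ and that $H^2_{\mathfrak n}(B)\cong H^1_{\mathfrak n}(B/Q)$ is killed by $2$. Localising (2) at $Q$ gives $H^1_Q(B_Q)\ne0$, so $B_Q$ is not CM.

*The ring.* By Theorem 2.3 there is a noetherian local UFD $(R,\mathfrak m)$ with $\widehat R\cong B$. It has dimension three and depth two. Since $B$ is a domain, $R$ is universally catenary [Ma, Thm. 31.6]. So $d=\operatorname{ht}$ is a codimension function. Since $R$ is normal, $R_{\mathfrak p}$ is CM for every $\mathfrak p\ne\mathfrak m$.

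*$T_d$ is tilting and $C_d$ is cotilting.* By the above, $H^{-k}(T)=0$ for $k\ge2$, and

$$H^{-1}(T)=H^2_{\mathfrak m}(R)=H^2_{\mathfrak n}(B).$$

So $\mathfrak a_k=R$ for $k\ge2$. The nonzero element $2$ lies in $\mathfrak a_1$, which gives $V(\mathfrak a_1)\subseteq Z_1$. For $k\le0$ we have $Z_k=\operatorname{Spec}R$. Lemma 4.1 applies.

*$R$ is not a quotient of a CM ring.* The prime $\mathfrak q=Q\cap R$ is not maximal, so $R_{\mathfrak q}$ is CM. The map $R_{\mathfrak q}\to B_Q$ is flat and local, and $B_Q$ is not CM. Hence $B_Q/\mathfrak qB_Q$ is not CM. Thus $R$ has a formal fibre that is not CM, and Theorem 2.2 applies.

Finally, [HNS, Thm. 1.3] states that a local ring for which $T_d$ is tilting and $\operatorname{End}(T_d)$ is flat is a quotient of a CM ring. So $\operatorname{End}(T_d)$ is not flat here. ∎

For this ring the realisation functor is an equivalence. The example therefore also answers [HNS, Question 7.10] in the negative.

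### Proof of Theorem C(3)

Necessity follows from part (1), applied to each $R/\mathfrak q$. For sufficiency we use standard consequences of uniform annihilation, as in [Zh].

Let $A=R/\mathfrak q$. On $\operatorname{Spec}A$ the function $d$ is the height plus a constant, which we may take to be zero. By Lemma 4.1, the ideals $\mathfrak a_1,\dots,\mathfrak a_{\dim A}$ of $A$ are nonzero. Choose $s\ne0$ in their product. Then $s$ kills $H^i_{\mathfrak p}(A_{\mathfrak p})$ for all $\mathfrak p$ and all $i<\operatorname{ht}\mathfrak p$. In particular, $A[s^{-1}]$ is CM.

Let $B=\widehat{A_{\mathfrak p}}$. By local duality, the normalised dualizing complex of $B$ is concentrated in degree $-\dim B$ once $s$ is inverted. Hence $B_Q$ is CM for every prime $Q$ not containing $s$. If such a $Q$ is minimal, then also $\dim B/Q=\dim B$.

Every prime of $B$ over $(0)\subset A$ avoids $s$, and these include the minimal primes. So the generic formal fibre of $A_{\mathfrak p}$ is CM, and $B$ is equidimensional. By [Ma, Thm. 31.6], $A_{\mathfrak p}$ is universally catenary. Varying $\mathfrak q$ and $\mathfrak p$, we find that $R$ is universally catenary and that its localisations have CM formal fibres.

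Now let $A'$ be a domain that is finitely generated over $R$, and let $A$ be the image of $R$ in $A'$. By Noether normalisation and generic freeness, some localisation $A'[t^{-1}]$ with $t\neq0$ is finite free over a localisation of a polynomial ring over $A[s^{-1}]$. It is therefore CM. Nagata's criterion [Ma, Thm. 24.5] now shows that every finitely generated $R$-algebra has open CM locus.

Thus $R$ is CM-excellent, and Theorem 2.2 finishes the proof. ∎

## 5. Tilting and the continuum hypothesis

We need a variant of Gruson's computation [Gr] of the groups $\operatorname{Ext}^j_A(\operatorname{Frac}A,A)$ for polynomial rings. We include a proof because we need free modules of arbitrary rank.

**Lemma 5.1.** *Let $r\ge1$, let $k$ be a field with $|k|\ge\aleph_{r-1}$, and put $A=k[y_1,\dots,y_r]$. Then $\operatorname{Ext}^j_A(M,F)=0$ for $j<r$, for every injective module $M$ and every free module $F=A^{(I)}$.*

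*Proof. Step 1: $M=K=\operatorname{Frac}A$.* We use induction on $r$. The case $r=1$ is clear.

For $r\ge2$, choose a subfield $k_0\subset k$ of cardinality $\lambda=\aleph_{r-2}$. Put

$$A_0=k_0[y_1,\dots,y_{r-1}],\qquad K_0=\operatorname{Frac}A_0,\qquad z=y_r,\qquad U=k^{(I)}.$$

Then $F=A_0\otimes_{k_0}U[z]$ is free over $A_0$. By induction, the complex of $A$-modules

$$X=\mathbf R\operatorname{Hom}_A(K_0\otimes_{A_0}A,F)=\mathbf R\operatorname{Hom}_{A_0}(K_0,F)$$

lies in $D^{\ge r-1}$. Adjunction gives $\mathbf R\operatorname{Hom}_A(K,F)=\mathbf R\operatorname{Hom}_A(K,X)$. It remains to show that $\operatorname{Hom}_A(K,H^{r-1}X)=0$.

For a $k_0$-vector space $W$, put $\Psi(W)=\operatorname{Ext}^{r-1}_{A_0}(K_0,A_0\otimes_{k_0}W)$. Thus $H^{r-1}X=\Psi(U[z])$. Let $\xi$ lie in the image of an $A$-linear map $K\to\Psi(U[z])$. Then $\xi$ is divisible by $z-c$ for every $c\in k$.

The $A_0$-module $K_0$ has a free resolution whose terms have rank at most $\lambda$. Choosing a cocycle for $\xi$, we see that $\xi$ comes from some $\xi_0\in\Psi(W)$, where $W\subseteq U[z]$ is a $k_0$-subspace with $|W|\le\lambda$.

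Each nonzero element of $W$ has finitely many roots in $k$, and $|k|>\lambda$. So for some $c\in k$ the evaluation map $\operatorname{ev}_c\colon U[z]\to U$ is injective on $W$. Injections of vector spaces split, so $\Psi(W)\to\Psi(U)$ is injective. But $\Psi(\operatorname{ev}_c)$ kills $\xi$, because $\xi$ is divisible by $z-c$. Hence $\xi_0=0$ and $\xi=0$.

*Step 2: the general case.* An injective module is a transfinite extension of residue fields $\kappa(\mathfrak q)$. By Eklof's lemma it suffices to prove the vanishing for these.

Put $s=\dim A/\mathfrak q$. After a linear change of variables, $A/\mathfrak q$ is a finite extension of $B=k[y_1,\dots,y_s]$. For each $i>s$ choose a monic polynomial $g_i\in\mathfrak q\cap B[y_i]$. These form a regular sequence. The ring $\bar A=A/(g_{s+1},\dots,g_r)$ is finite free over $B$, and $\operatorname{Hom}_B(\bar A,B)\cong\bar A$. So in $D(\bar A)$ we have

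$$\mathbf R\operatorname{Hom}_A(\bar A,F)\cong\bar A^{(I)}[s-r]\cong\mathbf R\operatorname{Hom}_B(\bar A,B^{(I)})[s-r].$$

By adjunction,

$$\operatorname{Ext}^j_A(\kappa(\mathfrak q),F)\cong\operatorname{Ext}^{j-r+s}_B(\kappa(\mathfrak q),B^{(I)}).$$

For $j<r$ the right side vanishes. This is trivial if $s=0$. Otherwise it follows from Step 1, since $\kappa(\mathfrak q)$ is a vector space over $\operatorname{Frac}B$. ∎

### Proof of Theorem D

Write $T=M\oplus H[e]$, where $M=\bigoplus_{x\notin\mathfrak p}E(R/\mathfrak p)$ and $H=R[x^{-1}]/R$.

The module $M^{(I)}$ is injective and has no $x$-torsion, so $\mathbf R\operatorname{Hom}_R(H,M^{(I)})=0$. The module $H$ is filtered by copies of $R/(x)$, and $x$ acts surjectively on $H^{(I)}$. So $\operatorname{Ext}^j_R(H,H^{(I)})=0$ for $j>0$, by Eklof's lemma. Therefore

$$\operatorname{Hom}(T,T^{(I)}[j])\cong\operatorname{Ext}^{e+j}_R(M,H^{(I)})\qquad(j\ne0). \tag{3}$$

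*$T$ is silting.* Since $R$ has finite global dimension, $T$ is isomorphic to a bounded complex of projectives. Applying $\Gamma_{(x)}$ to the minimal injective resolution of $R$ gives an injective resolution of $H$, placed in degrees $1,\dots,e+1$. So $H^{(I)}$ has injective dimension at most $e$, and (3) vanishes for $j>0$.

The module $R[x^{-1}]$ has a finite injective resolution with terms in $\operatorname{Add}M$. The sequence $0\to R\to R[x^{-1}]\to H\to0$ then gives $R\in\operatorname{thick}(\operatorname{Add}T)$.

By (3), $T$ is tilting if and only if

$$\operatorname{Ext}^j_R(M,H^{(I)})=0\qquad\text{for all }j<e\text{ and all sets }I. \tag{4}$$

*The case $|k|\ge\aleph_{e-1}$.* Put $A=k[y_1,\dots,y_e]$, so that $R=A[x]$. Over $A$, the module $M$ is injective and $H^{(I)}$ is free. The standard sequence $0\to R\otimes_AM\to R\otimes_AM\to M\to0$ gives an exact sequence

$$\operatorname{Ext}^{j-1}_A(M,H^{(I)})\to\operatorname{Ext}^j_R(M,H^{(I)})\to\operatorname{Ext}^j_A(M,H^{(I)}).$$

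Lemma 5.1 now gives (4).

*The case $e\ge2$ and $|k|\le\aleph_{e-2}$.* The field $K=\operatorname{Frac}R$ is a summand of $M$. It is a directed union of at most $\aleph_{e-2}$ free modules, so its projective dimension is at most $e-1$ [Os].

Suppose (4) holds. Then $\mathbf R\operatorname{Hom}_R(K,H\otimes_RP)=0$ for every projective module $P$. The flat module $R_{(x)}$ has a finite projective resolution, so $\mathbf R\operatorname{Hom}_R(K,H\otimes_RR_{(x)})=0$. But $H\otimes_RR_{(x)}=K/R_{(x)}$ is a nonzero quotient of $K$. This is a contradiction, so $T$ is not tilting.

For $k=\mathbb C$ and $e=3$, the condition $|k|\ge\aleph_{e-1}$ reads $2^{\aleph_0}\ge\aleph_2$. ∎

**Remark 5.2.** The localisation $T\otimes_RR_{(x)}=K\oplus(K/R_{(x)})[e]$ is never tilting. So tilting complexes need not stay tilting under flat base change. This gives a negative answer to the ascent question raised in [BHM].

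## References

[AH] L. Angeleri Hügel, M. Hrbek, *Parametrizing torsion pairs in derived categories*, Represent. Theory 25 (2021).

[AJS] L. Alonso Tarrío, A. Jeremías López, M. Saorín, *Compactly generated t-structures on the derived category of a Noetherian ring*, J. Algebra 324 (2010).

[APST] L. Angeleri Hügel, D. Pospíšil, J. Šťovíček, J. Trlifaj, *Tilting, cotilting, and spectra of commutative noetherian rings*, Trans. Amer. Math. Soc. 366 (2014).

[BHM] S. Breaz, M. Hrbek, G. C. Modoi, *Silting, cosilting, and extensions of commutative rings*, arXiv:2204.01374.

[CHZ] X.-W. Chen, Z. Han, Y. Zhou, *Derived equivalences via HRS-tilting*, Adv. Math. 354 (2019).

[Gr] L. Gruson, *Dimension homologique des modules plats sur un anneau commutatif noethérien*, Symposia Math. XI (1973).

[He] R. Heitmann, *Characterization of completions of unique factorization domains*, Trans. Amer. Math. Soc. 337 (1993), 379–387.

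[HHZ] M. Hrbek, J. Hu, R. Zhu, *On silting complexes associated to n-silting modules*, arXiv:2602.13794.

[HM] M. Hrbek, L. Martini, *Product-complete tilting complexes and Cohen–Macaulay hearts*, arXiv:2307.16722.

[HN] M. Hrbek, T. Nakamura, *Telescope conjecture for homotopically smashing t-structures over commutative noetherian rings*, J. Pure Appl. Algebra 225 (2021).

[HNS] M. Hrbek, T. Nakamura, J. Šťovíček, *Tilting complexes and codimension functions over commutative noetherian rings*, arXiv:2207.01309.

[Hr] M. Hrbek, *Topological endomorphism rings of tilting complexes*, arXiv:2205.11105.

[K1] T. Kawasaki, *On Faltings' annihilator theorem*, Proc. Amer. Math. Soc. 136 (2008); arXiv:math/0610312.

[K2] T. Kawasaki, *Finiteness of Cousin cohomologies*, Trans. Amer. Math. Soc. 360 (2008).

[Ma] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.

[Os] B. Osofsky, *Upper bounds on homological dimensions*, Nagoya Math. J. 32 (1968).

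[Pa] S. Pavon, *Detecting derived equivalences with the CHZ criterion*, arXiv preprint, September 2025.

[PaV] S. Pavon, J. Vitória, *Hearts for commutative noetherian rings: torsion pairs and derived equivalences*, arXiv:2009.08763.

[PsV] C. Psaroudakis, J. Vitória, *Realisation functors in tilting theory*, Math. Z. 288 (2018).

[Zh] C. Zhou, *Uniform annihilators of local cohomology*, J. Algebra 305 (2006).
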